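\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Knot points of prevalent continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


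\begin{abstract}
If a continuous function is typical in the sense of Baire category, then
its non-knot points form a set that is null for every Hausdorff measure.
We show that an exact threshold appears when category is replaced by prevalence.
For a prevalent continuous function on $[0,1]^d$,
this set is null for the gauge $h$ if and only if
$\liminf_{r\downarrow0}h(r)\log(1/r)=0$ when $d=1$,
and $\liminf_{r\downarrow0}h(r)/r^{d-1}=0$ when $d\ge2$.
In one variable we characterise, among all $\sigma$-ideals defined by interval covers,
those that contain the set for a prevalent function,
and we find all pointwise relations between the Dini derivatives of such a function.
The proofs use random perturbations and first-passage percolation on a tree.
\end{abstract}

\maketitle

\section{Introduction}
The statement that most continuous functions are nowhere differentiable
has two standard meanings.
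Banach~\cite{Banach} and Mazurkiewicz~\cite{Mazurkiewicz} proved it in 1931
in the sense of Baire category,
and Hunt~\cite{Hunt} proved it in 1994 in the sense of measure.
For the first meaning, it is now known exactly
how badly most functions fail to be differentiable and at how many points.
This paper deals with the same questions for the second meaning.
We start with the two definitions.

Put $I=[0,1]$, and let $C(I^d)$ be the Banach space of
real continuous functions on $I^d$ with the supremum norm $\lVert\cdot\rVert$.
Following Christensen~\cite{Christensen} and Hunt, Sauer, and Yorke~\cite{HSY},
we call a subset of $C(I^d)$ \emph{shy} (or \emph{Haar null})
if it lies in a Borel set $B$ for which some Borel probability measure $P$
satisfies $P(B-g)=0$ for all $g\in C(I^d)$.
The shy sets form a $\sigma$-ideal,
which is invariant under translations and under $f\mapsto-f$.

\begin{definition}
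 A property holds for a \emph{typical} function $f\in C(I^d)$
 if the functions without it form a meagre set,
 and for a \emph{prevalent} function if they form a shy set.
\end{definition}

The failure of differentiability of $f\in C(I)$ at $x$ is measured by
the \emph{Dini derivatives}.
These are the upper and lower limits of $(f(y)-f(x))/(y-x)$,
written $D^+f(x)$ and $D_+f(x)$ when $y\downarrow x$,
and $D^-f(x)$ and $D_-f(x)$ when $y\uparrow x$.

\begin{definition}\label{def:knot}
 A \emph{knot point} of $f\in C(I)$ is a point $x\in I$ at which
 \[
  D^+f(x)=D^-f(x)=\infty,\qquad D_+f(x)=D_-f(x)=-\infty,
 \]
 only one side being considered at $0$ and $1$.
 The remaining points of $I$ form the set $N(f)$.
\end{definition}

Jarn\'{\i}k~\cite{Jarnik} showed that $N(f)$ is Lebesgue null for a typical $f$.
Preiss and Zaj\'{\i}\v{c}ek found every notion of smallness
that can replace Lebesgue measure here:

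\begin{theorem}[Preiss and Zaj\'{\i}\v{c}ek; see \cite{PreissSaito}]\label{thm:PZ}
 A $\sigma$-ideal on $I$ contains $N(f)$ for a typical $f\in C(I)$
 if and only if its compact members are residual in
 the space of compact subsets of $I$.
\end{theorem}

Preiss and Saito~\cite{PreissSaito} extended this to arbitrary families of sets,
by showing that $N(f)$ behaves exactly like a typical $F_\sigma$ set.
In particular, no Hausdorff measure detects $N(f)$ for a typical $f$.
Preiss and Zaj\'{\i}\v{c}ek~\cite{PreissZajicek} also determined,
in answer to a question of Garg, all the relations that
the Dini derivatives of a typical function satisfy at every point.

Much less has been known about prevalent functions.
Kol\'a\v{r}~\cite{Kolar} proved that they have
no finite one-sided approximate derivative,
and that the Besicovitch functions form a shy set.
Zaj\'{\i}\v{c}ek~\cite{Zajicek} discovered that
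the functions with an infinite derivative at some point
form a set that is neither shy nor prevalent.
Darji and White~\cite{DarjiWhite}, who use the term knot point in a weaker sense,
and Balka, Darji, and Elekes~\cite{BDE} gave further examples of this kind.
We know of no earlier estimate for the dimension of $N(f)$ for a prevalent $f$.
Brownian motion, whose record times have dimension $1/2$,
turns out to be a poor guide.

Our aim is to find the exact size of $N(f)$ for a prevalent $f$.
We prove that it has Hausdorff dimension zero but,
in contrast to Theorem~\ref{thm:PZ}, is not arbitrarily small:
the critical gauge is $1/\log(1/r)$.
For functions of $d\ge2$ variables the critical gauge is $r^{d-1}$
(see Theorem~\ref{thm:main}).
In one variable we obtain the counterpart of Theorem~\ref{thm:PZ}
for every $\sigma$-ideal defined by interval covers (Theorem~\ref{thm:ideal}),
and we answer Garg's question for prevalent functions (Theorem~\ref{thm:Dini}).

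Our upper bounds come from small random perturbations
after which any given function has few records.
A discrete problem of this type was studied by Damerow et al.~\cite{Damerow},
and the use of exponential noise for its lack of memory
is familiar from the work of Kalai and Vempala~\cite{KalaiVempala}.
The main difficulty is to show that no random perturbation at all
can improve on the logarithm.
A set is usually proved not to be shy by translating every compact set into it.
We choose the translation at random instead,
using a first-passage percolation on the binary tree.

The theorems are stated in Section~2,
and Section~3 collects the elementary facts that we need.
Section~4 constructs the perturbations.
Section~5 derives Theorems~\ref{thm:main} and~\ref{thm:ideal}
from a key proposition about the percolation, which is proved in Section~6.
Theorem~\ref{thm:Dini} is proved in Section~7.

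\section{Statement of the main theorems}
\subsection{Hausdorff measures}
We first extend Definition~\ref{def:knot} to several variables.
By a \emph{cone} we mean a nonempty open convex subset of $\R^d\setminus\{0\}$
that is invariant under multiplication by positive numbers.
A cone $\Gamma$ is \emph{admissible} at $x\in I^d$
if $x+z\in I^d$ for all sufficiently small $z\in\Gamma$.

\begin{definition}
 A point $x\in I^d$ is a \emph{knot point} of $f\in C(I^d)$ if
 \[
  \limsup_{\Gamma\ni z\to0}\frac{f(x+z)-f(x)}{\lvert z\rvert}=\infty,\qquad
  \liminf_{\Gamma\ni z\to0}\frac{f(x+z)-f(x)}{\lvert z\rvert}=-\infty
 \]
 for every cone $\Gamma$ admissible at $x$.
 The remaining points of $I^d$ form the set $N(f)$.
\end{definition}

At an interior point, this says that
the tangent cone of the graph is the whole of $\R^{d+1}$.

A \emph{gauge} is a continuous nondecreasing function
$h\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$,
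and $\Hm^h$ is the corresponding Hausdorff measure.
For small $r>0$ we put
\[
 h_d(r)=
 \begin{cases}
  1/\log(1/r)&\text{if $d=1$};\\
  r^{d-1}&\text{if $d\ge2$}.
 \end{cases}
\]

\begin{theorem}[Main Theorem]\label{thm:main}
 For $d\ge1$ and a gauge $h$, the following are equivalent:
 \begin{enumerate}
  \item $\Hm^h(N(f))=0$ for a prevalent $f\in C(I^d)$;
  \item $N(f)$ has $\sigma$-finite $\Hm^h$ measure for a prevalent $f\in C(I^d)$;
  \item $\liminf_{r\downarrow0}h(r)/h_d(r)=0$.
 \end{enumerate}
\end{theorem}

For every $d$ and $h$, the functions with $\Hm^h(N(f))=0$
form a residual set that is not shy (Proposition~\ref{prop:bump}).
Thus, when (3) fails, neither this set nor its complement is shy.

\subsection{$\sigma$-ideals defined by interval covers}
Let $\J$ be the family of all nonempty intervals that are open in $I$.

\begin{definition}
 Let $\varphi\colon\J\to[0,\infty]$ be any function.
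 A subset of $I$ is \emph{$\varphi$-null} if, for every $\eta>0$,
 it can be covered by countably many intervals $J_i\in\J$
 with $\sum_i\varphi(J_i)<\eta$.
\end{definition}

\begin{convention}
 We set $e^{-c/0}=0$, $e^{-c/\infty}=1$, and $c/\log(e/0)=0$ for $c>0$.
\end{convention}

\begin{theorem}\label{thm:ideal}
 For a function $\varphi\colon\J\to[0,\infty]$, the following are equivalent:
 \begin{enumerate}
  \item $N(f)$ is $\varphi$-null for a prevalent $f\in C(I)$;
  \item the interval $I$ is $e^{-c/\varphi}$-null for every $c>0$;
  \item there do not exist $c>0$ and a Borel probability measure $m$ on $I$
        such that $\varphi(J)\ge c/\log\bigl(e/m(J)\bigr)$ for all $J\in\J$.
 \end{enumerate}
\end{theorem}

No regularity is required of $\varphi$.
For instance, taking $\varphi(J)=h(\diam J)$ if $J$ meets a closed set $E$,
and $\varphi(J)=0$ otherwise, gives the following:

\begin{corollary}
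 Let $E\subset I$ be closed and let $h$ be a gauge.
 Then $\Hm^h(E\cap N(f))=0$ for a prevalent $f\in C(I)$ if and only if
 $\Hm^{\exp(-c/h)}(E)=0$ for all $c>0$.
 For $h=h_1$, this happens exactly when $E$ has Hausdorff dimension zero.
\end{corollary}

\begin{remark}
 Unlike \cite{PreissSaito}, we do not treat arbitrary families of sets.
 In particular, we do not know whether $N(f)$ has logarithmic capacity zero
 for a prevalent $f\in C(I)$.
\end{remark}

\subsection{Relations between Dini derivatives}
We say that $f\in C(I)$ has a \emph{cusp} at $x$
if it has derivative $\infty$ from one side and $-\infty$ from the other.

\begin{theorem}\label{thm:Dini}
 A prevalent $f\in C(I)$ satisfies at least one of the following
 at every $x\in(0,1)$:
 \begin{enumerate}
  \item $D^-f(x)=D^+f(x)=\infty$;
  \item $D_-f(x)=D_+f(x)=-\infty$;
  \item $f$ has a cusp at $x$.
 \end{enumerate}
 Conversely, for every quadruple of values in $[-\infty,\infty]$
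 of one of these three forms, the functions that have these Dini derivatives
 at some point form a set that is not shy.
\end{theorem}

\section{Basic properties of shy sets and $N(f)$}
\subsection{Two criteria}
Every Borel probability measure on $C(I^d)$
gives positive measure to some compact set.
This yields the following well-known criterion:

\begin{lemma}\label{lem:nonshy}
 A subset of $C(I^d)$ that contains a translate of every compact set is not shy.
\end{lemma}

\begin{lemma}\label{lem:prevalent}
 Let $\U\subset C(I^d)$ be a Borel set.
 Suppose that for every $\varepsilon\in(0,1)$
 there is a random element $X$ of $C(I^d)$ such that
 $\E\lVert X\rVert\le\varepsilon$ and
 \[
  \Pb(f+X\notin\U)\le\varepsilon
  \qquad\text{whenever $\lVert f\rVert\le1/\varepsilon$}.
 \]
 Then the complement of $\U$ is shy.
\end{lemma}

\begin{proof}
 Take independent $X_k$ corresponding to $\varepsilon=2^{-k}$ for $k\in\N=\{1,2,\dots\}$.
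 The series $X=\sum_kX_k$ converges almost surely.
 For $g\in C(I^d)$, conditioning on $X-X_k$ gives
 \[
  \Pb(g+X\notin\U)\le2^{-k}+\Pb(\lVert g+X-X_k\rVert>2^k)
  \le2^{-k}(\lVert g\rVert+2).
 \]
 Since $k$ is arbitrary, the law of $X$ is the required measure.
\end{proof}

\subsection{Cone maxima}
We call a cone \emph{rational} if it has the form
$\{z\mid z\cdot v>s\lvert z\rvert\lvert v\rvert\}$
with $v\in\Z^d\setminus\{0\}$ and a rational $s\in(1/2,1)$.
Every cone contains a rational cone.

\begin{definition}
 Let $f\in C(I^d)$ and let $\Gamma$ be a cone.
 For $a\in\N$, let $N(f,\Gamma,a)$ be the set of all $x\in I^d$ such that
 \[
  x+z\in I^d\quad\text{and}\quad f(x+z)\le f(x)+a\lvert z\rvert
  \qquad\text{whenever $z\in\Gamma$ and $\lvert z\rvert<1/a$}.
 \]
 For a closed dyadic cube $R\subset I^d$, let
 \[
  M(f,\Gamma,R)=\{x\in R\mid\text{$f(y)\le f(x)$ for all $y\in R\cap(x+\Gamma)$}\}.
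 \]
\end{definition}

Clearly $N(f)$ is the union of the sets $N(\pm f,\Gamma,a)$
over both signs, all rational $\Gamma$, and all $a\in\N$.
The relations $x\in N(f,\Gamma,a)$ and $x\in M(f,\Gamma,R)$
define closed subsets of $C(I^d)\times I^d$,
the latter because $\Gamma$ is open.
By the compactness of $I^d$, the requirement that
either set should lie in a given open set is therefore an open condition on $f$.

\begin{lemma}\label{lem:reduction}
 Suppose that, for each $\Gamma$ and $R$,
 a $\sigma$-ideal contains $M(f,\Gamma,R)$ for a prevalent $f$.
 Then it contains $N(f)$ for a prevalent $f$.
\end{lemma}

\begin{proof}
 Let $\Gamma$ be a rational cone with axis $v$, let $a\in\N$,
 and put $\ell(z)=2az\cdot v$.
 Since $a\lvert z\rvert\le\ell(z)$ on $\Gamma$,
 the set $N(\pm f,\Gamma,a)$ is covered by the countably many sets
 $M(\pm f-\ell,\Gamma,R)$ with $\diam R<1/a$.
 The maps $f\mapsto\pm f-\ell$ preserve shyness, and the lemma follows.
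\end{proof}

\subsection{Bump functions}
The next proof adapts the bump functions of \cite{PreissSaito}
to a compact family of functions.

\begin{proposition}\label{prop:bump}
 Let $h$ be a gauge and let $\K\subset C(I^d)$ be compact.
 Then a typical $g\in C(I^d)$ satisfies $\Hm^h(N(f+g))=0$ for all $f\in\K$.
 Consequently $\{f\mid\Hm^h(N(f))=0\}$ is residual and is not shy.
\end{proposition}

\begin{proof}
 Fix $\Gamma$, $a$, and $\eta>0$.
 Consider those $g$ for which $\bigcup_{f\in\K}N(f+g,\Gamma,a)$
 is covered by finitely many open balls $B_i$ with $\sum_ih(\diam B_i)<\eta$.
 They form an open set because $\K$ is compact.
 It suffices to show that this set is dense,
 since the same will then be true for $-\K$.

 Let $g$ and $\varepsilon>0$ be given.
 Choose $\delta\in(0,1/a)$ so that $a\delta<\varepsilon/3$ and
 every function in $\K+g$ varies by less than $\varepsilon/3$
 over distances at most $\delta$.
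 Take a finite set $H\subset I^d$ that meets every translate of
 $\{z\in\Gamma\mid\lvert z\rvert<\delta\}$ contained in $I^d$,
 and cover $H$ by balls $B_i$ as above.
 Let $b\colon I^d\to[0,\varepsilon]$ be continuous,
 equal to $\varepsilon$ on $H$, and equal to $0$ outside these balls.
 If $f\in\K$ and a point $x\in N(f+g+b,\Gamma,a)$ lay outside the balls,
 we could find $z\in\Gamma$ with $\lvert z\rvert<\delta$ and $x+z\in H$.
 The increment of $f+g+b$ from $x$ to $x+z$ would then exceed
 $2\varepsilon/3>a\lvert z\rvert$, which is impossible.
\end{proof}

\subsection{Extension from a closed set}
A \emph{modulus} is a continuous nondecreasing subadditive function
$\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.
A nonempty compact set $\K\subset C(I^d)$ has the modulus
\[
 \omega_\K(r)=\sup\{\lvert f(x)-f(y)\rvert\mid f\in\K,\ \lvert x-y\rvert\le r\}.
\]

\begin{lemma}\label{lem:extension}
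 Let $E\subset I$ be nonempty and closed, and let $\omega$ be a modulus.
 Every continuous function on $E$ has an extension $g\in C(I)$ such that
 \[
  g(t)\le g(t')-\omega(\lvert t-t'\rvert)
 \]
 whenever $t\in I$ and $t'$ is a point of $E$ nearest to $t$.
\end{lemma}

\begin{proof}
 Take any continuous extension $\bar g$, and subtract
 $(\omega+\omega_{\{\bar g\}})(\dist(\cdot,E))$ from it.
\end{proof}

Note that if $t\le s$ and $s\in E$, then $t'\le s$.
In several variables, Lemma~\ref{lem:extension} already gives
the lower bound in the main theorem.
The use of a very thin Cantor set below is borrowed from \cite[Section~6]{BDE}.

\begin{proposition}\label{prop:stack}
 Let $d\ge2$ and let $\K\subset C(I^d)$ be nonempty and compact.
 There exist $g\in C(I^d)$ and an uncountable set $E\subset(0,1)$ such that
 $E\times(0,1)^{d-1}\subset N(f+g)$ for all $f\in\K$.
\end{proposition}

\begin{proof}
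 Put $\omega(r)=\omega_\K(2r)$, and choose $r_k>0$ with
 $r_1\le1/4$, $r_{k+1}\le r_k/3$, and $\omega(2r_k)\le3^{-k}$.
 Let $E$ consist of the points $1/2+\sum_k\sigma_kr_k$ with $\sigma_k\in\{0,1\}$,
 and let $g_0$ take the value $\sum_k2\sigma_k3^{-k}$ at such a point.
 Considering the first digit at which two points differ, we see that
 $g_0(s)-g_0(t)\ge\omega(s-t)$ for $t\le s$ in $E$.
 Extend $g_0$ by Lemma~\ref{lem:extension}.
 For $s\in E$ and every $t\in[0,s)$, we obtain
 \[
  g_0(s)-g_0(t)\ge\omega(s-t')+\omega(\lvert t-t'\rvert)\ge\omega(s-t).
 \]
 Put $g(x)=g_0(x_1)$ and $\Gamma=\{z\mid-z_1>\lvert z\rvert/2\}$.
 If $x_1\in E$, $z\in\Gamma$, $x+z\in I^d$, and $f\in\K$, then
 $f(x+z)-f(x)\le\omega(-z_1)\le g(x)-g(x+z)$.
 Hence no point of $E\times(0,1)^{d-1}$ is a knot point of $f+g$.
\end{proof}

\section{Perturbations with few cone maxima}
\subsection{Functions of one variable}
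A \emph{record} of a function $F$ on a closed interval $R$
is a point $x$ such that $F(t)\le F(x)$ for all $t\in R$ with $t\le x$.

\begin{lemma}\label{lem:records}
 Let $f_1,\dots,f_n$, where $n\ge2$, be continuous functions on $R$
 whose values all lie in an interval of length $L$.
 Let $\xi_1,\dots,\xi_n$ be independent exponential random variables
 with means $a_1,\dots,a_n$, and put $F=\max_i(f_i+\xi_i)$.
 Call $i$ \emph{active} if $F=f_i+\xi_i$ at some record of $F$. Then
 \[
  \sum_{i=1}^na_i\,\Pb(\text{$i$ is active})\le L+\E\max_i\xi_i.
 \]
\end{lemma}

\begin{proof}
 Put
 \[
  G_i(x)=\max_{k\ne i}\max_{t\le x}\bigl(f_k(t)+\xi_k\bigr),
 \]
 and let $G_i-f_i$ attain its minimum $\theta_i$ at $x_i$.
 If $i$ is active, then $\xi_i\ge\theta_i$.
 Since $\theta_i$ is independent of $\xi_i$,
 the lack of memory of the exponential distribution gives
 \[
  \E(\xi_i-\theta_i)^+\ge a_i\,\Pb(\xi_i\ge\theta_i).
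 \]
 Now $(\xi_i-\theta_i)^+$ is the length of the possibly empty interval
 $\bigl(G_i(x_i),f_i(x_i)+\xi_i\bigr]$.
 These intervals are disjoint, because $i\ne k$ and $x_i\le x_k$ imply
 $f_i(x_i)+\xi_i\le G_k(x_k)$.
 They all lie in an interval of length $L+\max_i\xi_i$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:upper1}
 If $I$ is $e^{-c/\varphi}$-null for every $c>0$,
 then $N(f)$ is $\varphi$-null for a prevalent $f\in C(I)$.
\end{proposition}

\begin{proof}
 By Lemma~\ref{lem:reduction} and symmetry,
 we need only consider the records of $f$ on a fixed interval $R$.
 Fix $\eta>0$, and let $\U$ be the open set of functions whose records on $R$
 are covered by intervals $J_i\in\J$ with $\sum_i\varphi(J_i)<\eta$.
 We verify the hypothesis of Lemma~\ref{lem:prevalent}.

 Let $\varepsilon\in(0,1/3)$ and $K>0$.
 The assumption with $c=\varepsilon/K$ and the compactness of $I$
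 give a cover $J_1,\dots,J_n$ of $I$, with $n\ge2$ and repetitions allowed,
 and numbers $a_i>K\varphi(J_i)$ such that $\sum_ie^{-\varepsilon/a_i}<1/e$.
 In particular $a_i<\varepsilon$.
 For $\xi_i$ as in Lemma~\ref{lem:records}, we have
 \[
  \E\max_i\xi_i\le\varepsilon+\sum_i\E(\xi_i-\varepsilon)^+
  =\varepsilon+\sum_ia_ie^{-\varepsilon/a_i}\le2\varepsilon.
 \]
 Choose continuous functions $\rho_i\colon I\to[0,1]$ such that
 $\rho_i=1$ outside $J_i$ and $\min_i\rho_i=0$ everywhere, and put
 \[
  X=\max_i(\xi_i-\rho_i).
 \]
 Then $0\le X\le\max_i\xi_i$, and so $\E\lVert X\rVert\le2\varepsilon$.

 Let $\lVert f\rVert\le1/\varepsilon$, and apply Lemma~\ref{lem:records}
 to $f_i=f-\rho_i$, for which $F=f+X$. We obtain
 \[
  \E\sum_{\text{$i$ active}}\varphi(J_i)\le\frac{2/\varepsilon+2}{K}.
 \]
 If $\max_i\xi_i<1$, then $\xi_i-\rho_i$ is negative outside $J_i$,
 so the intervals $J_i$ with active indices cover all records of $f+X$.
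 Therefore
 \[
  \Pb(f+X\notin\U)\le2\varepsilon+\frac{2/\varepsilon+2}{K\eta}\le3\varepsilon
 \]
 if $K$ is large enough.
 This is the hypothesis with $3\varepsilon$ in place of $\varepsilon$.
\end{proof}

\subsection{Functions of several variables}
\begin{definition}\label{def:grid}
 For $n\in\N$, put $\Lambda_n=\{0,\dots,n\}^d$. For $p\in\Lambda_n$, put
 \[
  U_p=\{x\in I^d\mid\lVert nx-p\rVert_\infty<1\},\qquad
  \rho_p(x)=\min\bigl\{1,(2\lVert nx-p\rVert_\infty-1)^+\bigr\}.
 \]
 The \emph{grid function} with coefficients $\xi_p\ge0$ is
 $X=\max_{p\in\Lambda_n}(\xi_p-\rho_p)$.
\end{definition}

As before, $0\le X\le\max_p\xi_p$.
If all coefficients are less than $1$,
then any $p$ at which the maximum defining $X(x)$ is attained satisfies $x\in U_p$.

Fix a cone $\Gamma$.
In this subsection, the constants $C_i$ depend only on $d$ and $\Gamma$.
We write $p\prec q$ if $q-p+[-2,2]^d\subset\Gamma$;
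this implies that $U_q\subset x+\Gamma$ for every $x\in U_p$.
For $p\in S\subset\Lambda_n$,
let $s_S(p)$ be the number of $q\in S$ with $p\prec q$.

\begin{lemma}\label{lem:count}
 For $S\subset\Lambda_n$ and $\alpha\in(0,1]$, we have
 $\sum_{p\in S}e^{-\alpha s_S(p)}\le C_1\alpha^{-1/d}n^{d-1}$.
\end{lemma}

\begin{proof}
 Take $v\in\Z^d$ with $v+[-2,2]^d\subset\Gamma$.
 We first show that, for $l\in\N$,
 \begin{equation}\label{eq:count}
  \#\{p\in S\mid s_S(p)<l^d\}\le2^d\lVert v\rVert_1\,l\,n^{d-1}.
 \end{equation}
 This is trivial if $l>n$, so let $l\le n$.
 Divide $\Z^d$ into the boxes $Q_k=lk+\{0,\dots,l-1\}^d$ for $k\in\Z^d$,
 and group the boxes into the chains $(Q_{k+iv})_{i\in\Z}$.
 At most $\lVert v\rVert_1(2n/l)^{d-1}$ chains meet $\Lambda_n$.
 If $p\in Q_k$ and $q\in Q_{k+iv}$ with $i\ge1$, then
 \[
  q-p+[-2,2]^d\subset il\bigl(v+[-2,2]^d\bigr)\subset\Gamma.
 \]
 In any chain, look at the first box containing a point counted in \eqref{eq:count}.
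 This box has $l^d$ points,
 and the later boxes together contain fewer than $l^d$ points of $S$.
 Each chain thus contributes at most $2l^d$, which proves \eqref{eq:count}.

 It follows that
 \begin{align*}
  \sum_{p\in S}e^{-\alpha s_S(p)}
  &=\int_0^\infty e^{-t}\,\#\{p\in S\mid s_S(p)<t/\alpha\}\,dt\\
  &\le2^d\lVert v\rVert_1n^{d-1}\int_0^\infty e^{-t}\bigl((t/\alpha)^{1/d}+1\bigr)\,dt
  \le C_1\alpha^{-1/d}n^{d-1}.\qedhere
 \end{align*}
\end{proof}

\begin{lemma}\label{lem:undominated}
 Let $d\ge2$, $\varepsilon\in(0,1)$, $L\ge1$, and $\Lambda\subset\Lambda_n$,
 and let $b_p\in[-L,L]$ for $p\in\Lambda$.
 Put $\xi_p=\varepsilon(1-2^{-\kappa_p})$, where the $\kappa_p$ are independent and
 $\Pb(\kappa_p=k)=7\cdot8^{-k-1}$ for $k=0,1,\dots$.
 Call $p\in\Lambda$ \emph{undominated} if $b_p+\xi_p\ge b_q+\xi_q$
 for all $q\in\Lambda$ with $p\prec q$.
 Then the expected number of undominated points is at most
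 $C_2L\varepsilon^{-1}n^{d-1}$.
\end{lemma}

\begin{proof}
 Fix $k\ge0$.
 Divide $\Lambda$ into at most $5L2^k/\varepsilon$ classes,
 within each of which the numbers $b_p$ differ by less than $\varepsilon2^{-k-1}$.
 If $p$ is undominated and $\kappa_p=k$,
 then $\kappa_q\le k$ for every $q$ in the class $S$ of $p$ with $p\prec q$.
 Since $\Pb(\kappa_q>k)=8^{-k-1}$, we have
 \[
  \Pb(\text{$\kappa_p=k$ and $p$ is undominated})
  \le8^{-k}\exp\bigl(-8^{-k-1}s_S(p)\bigr).
 \]
 By Lemma~\ref{lem:count}, the expected number is at most
 \[
  \sum_{k=0}^\infty8^{-k}\cdot\frac{5L2^k}{\varepsilon}\cdot C_18^{(k+1)/d}n^{d-1},
 \]
 and the series converges because $8^{1/d}<4$.
\end{proof}

\begin{proposition}\label{prop:upperd}
 If $d\ge2$ and $\liminf_{r\downarrow0}h(r)/r^{d-1}=0$,
 then $\Hm^h(N(f))=0$ for a prevalent $f\in C(I^d)$.
\end{proposition}

\begin{proof}
 Fix $\Gamma$, $R$, and $\eta>0$.
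 Let $\U$ be the open set of all $f$ such that $M(f,\Gamma,R)$ is covered by
 relatively open sets $W_i\subset I^d$ with $\sum_ih(\diam W_i)<\eta$.
 By Lemma~\ref{lem:reduction},
 it is enough to verify the hypothesis of Lemma~\ref{lem:prevalent}.

 Let $X$ be the grid function on $\Lambda_n$
 with coefficients as in Lemma~\ref{lem:undominated},
 so that $\lVert X\rVert\le\varepsilon$.
 For $\lVert f\rVert\le1/\varepsilon$, put
 \[
  \Lambda=\{p\mid U_p\cap R\ne\emptyset\},\qquad
  b_p=\sup_{U_p\cap R}(f-\rho_p),\qquad L=2/\varepsilon.
 \]
 Let $x\in M(f+X,\Gamma,R)$, and take $p$ with $X(x)=\xi_p-\rho_p(x)$.
 Then $x\in U_p$, and for every $q\in\Lambda$ with $p\prec q$ we have
 \[
  b_p+\xi_p\ge(f+X)(x)\ge\sup_{U_q\cap R}(f+X)\ge b_q+\xi_q.
 \]
 Hence the sets $U_p$ with $p$ undominated cover $M(f+X,\Gamma,R)$.
 If $r\in(0,1)$ and $n=\lceil2\sqrt d/r\rceil$, they have diameters at most $r$,
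 and Markov's inequality gives
 \[
  \Pb(f+X\notin\U)\le\frac{C_3}{\eta\varepsilon^2}\cdot\frac{h(r)}{r^{d-1}}.
 \]
 A suitable $r$, independent of $f$, makes this at most $\varepsilon$.
\end{proof}

\section{A random tree and a key proposition}
\subsection{Definition of the overshoots}
Equip $\Omega=\{0,1\}^\N$ with the product topology and the lexicographic order.
We write $\sigma|n$ for the word formed by the first $n$ digits of $\sigma\in\Omega$,
and $[w]$ for the set of sequences that begin with the word $w$.

Attach to the finite words independent random \emph{labels} $Z_w\in[0,1]$ with
\begin{equation}\label{eq:law}
 \Pb(Z_w\le z)=\exp\Bigl(\frac{\sqrt z-1}{2}\Bigr)\qquad(0\le z\le1).
\end{equation}
For $j\ge0$ and $\sigma\in\Omega$, put
\[
 Y_j(\sigma)=\max_{2^j<i\le2^{j+1}}Z_{\sigma|i},\qquad
 Y(\sigma)=\sum_{j=0}^\infty Y_j(\sigma)\in[0,\infty].
\]
Each $Y_j$ is continuous, so $Y$ is lower semicontinuous.
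Since $\Pb(Z_w=0)=e^{-1/2}>1/2$, the paths with zero labels
form a supercritical Galton--Watson tree. Therefore
\begin{equation}\label{eq:survival}
 \Pb(\min Y=0)>0.
\end{equation}

\begin{definition}
 Let $\psi\colon\Omega\to[0,1/2]$ be continuous and let $y\in[-1/2,0]$.
 For a word $w$, put $V_w=\max_{[w]}(\psi-Y)\in[-\infty,1/2]$.
 If the compact set $\{\psi-Y\ge y\}$ is nonempty,
 we denote its least element by $\tau=\tau(\psi,y)$
 and define the \emph{overshoots}
 \[
  O_j=O_j(\psi,y)=V_{\tau|2^{j+1}}-y\in[0,1]\qquad(j\ge0).
 \]
 If the set is empty, we interpret $O_j$ and $Y_j(\tau)$ as $0$.
\end{definition}

By compactness, $V_w$ is the limit of $\max_{[w]}(\psi-Y_0-\dots-Y_k)$ as $k\to\infty$,
and $\tau|n$ is the first word $w$ of length $n$ with $V_w\ge y$.
Hence all these objects are Borel functions of the labels, $\psi$, and $y$ jointly.
Since $Y(\tau)\le\psi(\tau)-y$, we always have
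\begin{equation}\label{eq:budget}
 \sum_{j=0}^\infty Y_j(\tau)\le1.
\end{equation}

\subsection{Key Proposition}
\begin{proposition}[Key Proposition]\label{prop:key}
 For every continuous $\psi\colon\Omega\to[0,1/2]$ and every $y\in[-1/2,0]$,
 \[
  \E\sum_{j=0}^\infty\bigl(2^jO_j(\psi,y)\bigr)^2\le1500.
 \]
\end{proposition}

The point is that nothing is assumed about the modulus of continuity of $\psi$.
We postpone the proof to Section~6 and first draw the consequences.

\begin{proposition}\label{prop:lower1}
 Let $m$ be a nonatomic Borel probability measure on $I$.
 Let $A$ be the set of all $f\in C(I)$ for which $N(f)$ carries
 a nonzero finite Borel measure $\nu$ such that
 \begin{equation}\label{eq:nu}
  \sup\{\nu(J)\mid\text{$J$ is an interval with $m(J)\le s$}\}
  =o\Bigl(\frac1{\log(1/s)}\Bigr)\quad\text{as $s\downarrow0$}.
 \end{equation}
 Then $A$ is not shy.
\end{proposition}

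\begin{proof}
 Firstly, we embed $\Omega$ in $I$.
 For $s\in(0,1)$, let $q(s)$ be the least $t$ with $m([0,t])=s$.
 The function $q\colon(0,1)\to(0,1)$ is strictly increasing,
 so it has only countably many discontinuities.
 As the ternary Cantor set is Lebesgue null, there is $s_0\in(0,2/3)$ such that
 $q$ is continuous at all the points $s_0+\sum_i2\sigma_i3^{-i-1}$
 with $\sigma\in\Omega$. The map
 \[
  \pi(\sigma)=q\Bigl(s_0+\sum_{i=1}^\infty2\sigma_i3^{-i-1}\Bigr)
 \]
 is then continuous and strictly increasing. Moreover, for every interval $J$,
 \begin{equation}\label{eq:cylinder}
  m(J)<3^{-n-1}\quad\Longrightarrow\quad
  \text{$\pi^{-1}(J)\subset[w]$ for a word $w$ of length $n$}.
 \end{equation}

 Secondly, we choose the labels.
 Let $B\supset A$ be a Borel set and $P$ a Borel probability measure on $C(I)$.
 We must find $g$ with $P(B-g)>0$.
 Take a compact set $\K$ with $P(\K)>0$,
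 and $L>0$ with $\lVert f\rVert\le L$ for all $f\in\K$.
 Put $\psi_f=(f\circ\pi+L)/(4L)$, and equip $\K\times[-1/2,0]$
 with the product of $P$ and Lebesgue measure.
 By the key proposition, Fubini's theorem, and \eqref{eq:survival},
 we may fix the labels so that $\min Y=0$ and
 $2^jO_j(\psi_f,y)\to0$ for almost every $(f,y)$.
 The first property ensures that $\tau(\psi_f,y)$ exists for all $(f,y)$.
 By \eqref{eq:budget} and Egorov's theorem, there exist
 a Borel set $T\subset\K\times[-1/2,0]$ of positive measure
 and numbers $\eta_j\to0$ such that
 \begin{equation}\label{eq:Egorov}
  2^jO_j(\psi_f,y)\le\eta_j,\qquad
  \sum_{i\ge j}Y_i\bigl(\tau(\psi_f,y)\bigr)\le\eta_j
 \end{equation}
 for all $(f,y)\in T$ and $j\ge0$.

 Thirdly, we define $g$. The set
 \[
  \Omega'=\Bigl\{\sigma\in\Omega\Bigm|
   \text{$\textstyle\sum_{i\ge j}Y_i(\sigma)\le\eta_j$ for all $j\ge0$}\Bigr\}
 \]
 is compact and contains $\tau(\psi_f,y)$ for every $(f,y)\in T$.
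 The series for $Y$ converges uniformly on $\Omega'$,
 so $g(\pi(\sigma))=-4LY(\sigma)$ defines a continuous function on $E=\pi(\Omega')$.
 Extend it to $I$ by Lemma~\ref{lem:extension} with the modulus $\omega_\K$.

 Let $(f,y)\in T$ and $x=\pi(\tau(\psi_f,y))$.
 On $\Omega'$ we have $(f+g)\circ\pi=4L(\psi_f-Y)-L$,
 so the minimality of $\tau$ shows that $(f+g)(t')\le(f+g)(x)$
 for all $t'\in E$ with $t'\le x$.
 For an arbitrary $t\in[0,x]$, a nearest point $t'\in E$ satisfies
 $t'\le x$ and $(f+g)(t)\le(f+g)(t')$.
 Hence $D_-(f+g)(x)\ge0$, and $x\in N(f+g)$.

 Lastly, we construct the measures.
 Take any $f$ whose section $T_f=\{y\mid(f,y)\in T\}$ has positive Lebesgue measure;
 such $f$ form a set of positive $P$-measure.
 Let $\nu$ be the image of Lebesgue measure on $T_f$
 under $y\mapsto\pi(\tau(\psi_f,y))$.
 It is nonzero and is carried by $N(f+g)$.
 If $w$ has length $2^{j+1}$, then by \eqref{eq:Egorov}
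 all $y\in T_f$ with $\tau(\psi_f,y)\in[w]$ lie in $[V_w-\eta_j2^{-j},V_w]$,
 where $V_w$ does not depend on $y$.
 Thus \eqref{eq:cylinder} gives
 \[
  \nu(J)\le\eta_j2^{-j}\qquad\text{whenever $m(J)<3^{-2^{j+1}-1}$}.
 \]
 For small $s$, take the largest $j$ with $s<3^{-2^{j+1}-1}$.
 Then $\log(1/s)\le(2^{j+2}+1)\log3\le6\cdot2^j$,
 so the supremum in \eqref{eq:nu} is at most $6\eta_j/\log(1/s)$.
 Therefore $f+g\in A$, and we conclude that $P(B-g)>0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ideal}}
\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
 Proposition~\ref{prop:upper1} says that (2) implies (1).

 Suppose that (3) fails, and take $c$ and $m$ accordingly.
 If $m$ has an atom at $t$, then $\{t\}$ is not $\varphi$-null.
 Lemma~\ref{lem:extension} with $E=\{t\}$ translates any compact set
 into the set of functions that attain their maximum at $t$.
 These functions have $t\in N(f)$, so (1) fails by Lemma~\ref{lem:nonshy}.
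 If $m$ is nonatomic, take $f$ and $\nu$ as in Proposition~\ref{prop:lower1}.
 Since $\nu$ is finite, \eqref{eq:nu} gives a constant $C$ such that
 \[
  \nu(J)\le\frac{C}{\log(e/m(J))}\le\frac Cc\,\varphi(J)\qquad(J\in\J).
 \]
 Hence $N(f)$ is not $\varphi$-null, and (1) fails again.
 Thus (1) implies (3).

 That (3) implies (2) is a form of Frostman's lemma.
 Suppose that $I$ is not $e^{-c/\varphi}$-null.
 For $t\in\R$, let $\Phi(t)$ be the infimum of $\sum_ie^{-c/\varphi(J_i)}$
 over all countable covers of $I\cap(-\infty,t]$ by members of $\J$.
 Then $\Phi$ is nondecreasing, vanishes for $t<0$,
 and equals a constant $\beta\in(0,1]$ for $t\ge1$.
 Its distributional derivative is therefore $\beta m$,
 where $m$ is a probability measure on $I$.
 If $s<t$ and $I\cap(s,t]\subset J\in\J$,
 then $\Phi(t)-\Phi(s)\le e^{-c/\varphi(J)}$.
 As $J$ is open in $I$, it follows that $\beta m(J)\le e^{-c/\varphi(J)}$.
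 When $m(J)>0$, this gives
 \[
  \frac{c}{\varphi(J)}\le\log\frac1\beta+\log\frac1{m(J)}
  \le\Bigl(1+\log\frac1\beta\Bigr)\log\frac e{m(J)},
 \]
 and so (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Obviously (1) implies (2).

 Assume (3). For $d\ge2$, Proposition~\ref{prop:upperd} gives (1).
 For $d=1$ and any $c>0$, there are arbitrarily small $r$ with $e^{-c/h(r)}\le r^2$,
 while $I$ is covered by at most $3/r$ members of $\J$ of length at most $r$.
 Hence Proposition~\ref{prop:upper1} applies to $\varphi(J)=h(\diam J)$ and gives (1).

 Suppose that (3) fails, so that $h\ge ch_d$ near $0$ for some $c>0$.
 If $d\ge2$, the sets $N(f+g)$ in Proposition~\ref{prop:stack}
 contain uncountably many disjoint Borel sets of positive $\Hm^h$ measure,
 and (2) fails by Lemma~\ref{lem:nonshy}.
 If $d=1$, apply Proposition~\ref{prop:lower1} to Lebesgue measure.
 The measure $\nu$ satisfies $\nu(J)=o(h(\diam J))$ uniformly as $\diam J\to0$,
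 so it vanishes on every set of finite $\Hm^h$ measure.
 It does not vanish on $N(f)$, and so (2) fails.
\end{proof}

\section{Proof of the key proposition}
Fix $\psi$ and $y$.
We shall see that $2^jO_j$ is at most of order $\sqrt{Y_j(\tau)}$ in mean square,
apart from a summable error.
The proposition will then follow from \eqref{eq:budget}.

We use the Harris inequality (\cite{Harris}; see also \cite[Theorem~2.15]{BLM}):
if two events are determined by finitely many independent real random variables,
and one is increasing and the other decreasing in each variable,
then the probability of their intersection is
at most the product of their probabilities.

\subsection{Estimate for one word}
\begin{lemma}\label{lem:word}
 Let $j\ge0$ and $n=2^j$.
 Let $w$ be a word of length $2n$,
 and let $A_w$ be the event that $\tau$ exists and belongs to $[w]$. Then
 \[
  n^2\,\E\bigl(O_j^2\one_{A_w}\bigr)\le32\,\E\bigl((Y_j(\tau)+O_j)\one_{A_w}\bigr).
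 \]
\end{lemma}

\begin{proof}
 Fix all labels except the $n$ labels $Z_{w|i}$ with $n<i\le2n$,
 which we call \emph{free}.
 Write $\Pb'$ and $\E'$ for probability and expectation
 with respect to the free labels, and $W$ for their maximum.
 The function $Y_j$ equals $W$ throughout $[w]$,
 and no other $Y_i$ involves a free label. Hence
 \[
  V_w-y=D-W,\qquad\text{where}\quad
  D=\max_{[w]}\Bigl(\psi-\sum_{i\ne j}Y_i\Bigr)-y\le1
 \]
 does not depend on the free labels.
 Let $B_w$ be the event that $V_{w'}<y$
 for all words $w'$ of length $2n$ that precede $w$.
 Raising a label can only lower $\psi-Y$, so $B_w$ is increasing.
 We have
 \[
  A_w=B_w\cap\{W\le D\},\qquad
  \text{and $D=Y_j(\tau)+O_j$ on $A_w$}.
 \]
 It is therefore enough to prove that
 \begin{equation}\label{eq:conditional}
  n^2\,\E'\bigl(O_j^2\one_{A_w}\bigr)\le32D\,\Pb'(A_w)
 \end{equation}
 when $D>0$; if $D\le0$, then both $O_j\one_{A_w}$ and $Y_j(\tau)\one_{A_w}$ vanish.

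 Conditionally on $W\le D$, the free labels remain independent.
 For $0<t\le D$, the event $\{W\le D-t\}$ is decreasing,
 so the Harris inequality for the conditioned labels and \eqref{eq:law} give
 \begin{align*}
  \Pb'(A_w\cap\{O_j\ge t\})
  &\le\Pb'(A_w)\,\frac{\Pb'(W\le D-t)}{\Pb'(W\le D)}\\
  &=\Pb'(A_w)\exp\Bigl(-\frac n2\bigl(\sqrt D-\sqrt{D-t}\bigr)\Bigr)\\
  &\le\Pb'(A_w)\exp\Bigl(-\frac{nt}{4\sqrt D}\Bigr).
 \end{align*}
 For $t>D$ the left-hand side is zero.
 Multiplying by $2t$ and integrating over $t>0$, we obtain \eqref{eq:conditional}.
\end{proof}

\subsection{Summation}
Summing Lemma~\ref{lem:word} over all words of length $2^{j+1}$ gives
\[
 4^j\,\E O_j^2\le32\,\E Y_j(\tau)+32\,\E O_j.
\]
Since $32O_j\le4^jO_j^2/2+512\cdot4^{-j}$ and $O_j$ is bounded, it follows that
\[
 4^j\,\E O_j^2\le64\,\E Y_j(\tau)+1024\cdot4^{-j}.
\]
By \eqref{eq:budget}, the sum over $j\ge0$ is at most $64+4096/3<1500$.
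This proves Proposition~\ref{prop:key},
and with it Theorems~\ref{thm:main} and~\ref{thm:ideal}.

\section{Dini derivatives at every point}
\subsection{Two prevalent properties}
The first property is a one-sided form of the theorem of Hunt~\cite{Hunt}.
We include its short proof.

\begin{lemma}\label{lem:Hunt}
 For a prevalent $f\in C(I)$, on each side of each $x\in(0,1)$
 at least one Dini derivative is infinite.
\end{lemma}

\begin{proof}
 By symmetry, consider the right side.
 For $a\in\N$, let $\U$ be the open set of all $f$ for which no $x\in[0,1-1/a]$
 satisfies $\lvert f(x+z)-f(x)\rvert\le az$ for all $z\in[0,1/a]$.
 Let $n\ge3a$, and let $X$ linearly interpolate independent values at the points $i/n$,
 each uniformly distributed on $[0,\varepsilon]$.
 If $f+X\notin\U$, then its values at some three consecutive points $i/n$
 are within $6a/n$ of each other.
 This has probability at most $n(12a/(n\varepsilon))^2$,
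 which tends to $0$ uniformly in $f$.
 Now apply Lemma~\ref{lem:prevalent}.
\end{proof}

The second property holds in every dimension.
As strict local extrema are countable, it shows that a prevalent function
has a Fr\'echet subgradient or supergradient at only countably many points.

\begin{proposition}\label{prop:cusp}
 A prevalent $f\in C(I^d)$ satisfies, at every $x\in I^d$,
 \[
  \limsup_{y\to x}\frac{f(y)-f(x)}{\lvert y-x\rvert}\in\{-\infty,\infty\}.
 \]
\end{proposition}

\begin{proof}
 Put $r_k=2\sqrt d\,2^{-k}$, $\delta_k=2^{-k/2}$, and $a_k=k^{-3}$.
 For $A,k\in\N$, let $B_{A,k}$ be the closed set of all $f$
 for which there exist $x,y\in I^d$ with
 \begin{equation}\label{eq:touch}
  f(t)\le f(x)+A\lvert t-x\rvert\quad(t\in I^d),\qquad
  r_k\le\lvert y-x\rvert\le2r_k,
 \end{equation}
 and $f(y)\ge f(x)-\delta_k/2$.
 Since $\delta_k/r_k\to\infty$, a function violating the assertion
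 belongs to $\limsup_kB_{A,k}$ for some $A$.
 We fix $A$ and prove that this Borel set is shy.

 Let $X_k$ be the grid function on $\Lambda_{2^k}$ (Definition~\ref{def:grid})
 whose coefficients are exponential with mean $a_k$,
 all coefficients for all $k$ being independent.
 The largest coefficient of $X_k$ has expectation $O(k^{-2})$.
 Almost surely, therefore, $\sum_kX_k$ converges uniformly
 and the coefficients of $X_k$ are less than $1$ for all large $k$.
 Fix $g\in C(I^d)$ and put $F=g+\sum_kX_k$.

 For a given $k$, denote the coefficients of $X_k$ by $\xi_p$ and put
 \[
  W_p=\xi_p+\sup_{U_p}(F-X_k-\rho_p),\qquad
  \Delta_p=W_p-\max_{q\ne p}\bigl(W_q-A2^{-k}\lvert p-q\rvert\bigr).
 \]
 Since $\Delta_p-\xi_p$ is independent of $\xi_p$, we have
 $\Pb(\Delta_p>s+t)\ge e^{-t/a_k}\,\Pb(\Delta_p\ge s)$ for $s\in\R$ and $t\ge0$.
 Once $\delta_k\le a_k$, this yields
 \[
  \Pb(\lvert\Delta_p\rvert\le\delta_k)
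  \le\frac{2\delta_k}{a_k}\,\Pb(\Delta_p\ge-\delta_k)
  \le\frac{2e^2\delta_k}{a_k}\,\Pb(\Delta_p\ge a_k).
 \]
 For $p\ne q$ we have $\Delta_p+\Delta_q\le2A2^{-k}\lvert p-q\rvert$,
 so only $O(a_k^{-d})$ indices can satisfy $\Delta_p\ge a_k$ simultaneously.
 Hence $\sum_p\Pb(\lvert\Delta_p\rvert\le\delta_k)=O(k^{3d+3}2^{-k/2})$.
 By the Borel--Cantelli lemma, almost surely
 $\lvert\Delta_p\rvert>\delta_k$ for all $p$ when $k$ is large.

 Take such a large $k$ with $4Ar_k\le\delta_k/2$,
 and let $x$ and $y$ satisfy \eqref{eq:touch} for $F$.
 Choose $p$ and $p'$ attaining the maxima that define $X_k(x)$ and $X_k(y)$.
 Then $x\in U_p$, $y\in U_{p'}$, $W_p\ge F(x)$, and $W_{p'}\ge F(y)$.
 Moreover $p\ne p'$, because $\lvert y-x\rvert\ge r_k$.
 For every $q$,
 \[
  W_q\le\sup_{U_q}F\le F(x)+A\bigl(2^{-k}\lvert p-q\rvert+r_k\bigr).
 \]
 It follows that $\Delta_p\ge-Ar_k$, and hence $\Delta_p>\delta_k$.
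 As $2^{-k}\lvert p-p'\rvert\le3r_k$, we obtain
 \[
  F(y)\le W_{p'}<W_p-\delta_k+3Ar_k\le F(x)-\delta_k+4Ar_k\le F(x)-\delta_k/2.
 \]
 Thus, almost surely, $F\notin B_{A,k}$ for all large $k$.
\end{proof}

\subsection{Prescribed Dini derivatives}
\begin{proposition}\label{prop:prescribed}
 For every nonempty compact set $\K\subset C(I)$ there is $g\in C(I)$
 with the following property.
 For all $f\in\K$ and $\alpha_-,\alpha_+\in[-\infty,\infty]$,
 the function $F=f+g$ has a point $x\in(0,1)$ at which
 \[
  D^-F(x)=D^+F(x)=\infty,\qquad D_-F(x)=\alpha_-,\qquad D_+F(x)=\alpha_+.
 \]
\end{proposition}

\begin{proof}
 Put $\omega(r)=\omega_\K(r)+r$ and $H_0=l_0=1$.
 Given $H_k$ and $l_k$, choose first an integer $n_k\ge k+2$
 and then $l_{k+1}>0$ so that
 \[
  H_{k+1}:=\frac{H_k}{n_k}\le\frac{l_k}{k+1},\qquad
  n_kl_{k+1}\le\frac{l_k}4,\qquad
  \omega(n_kl_{k+1})\le\frac{H_{k+1}}{k+1}.
 \]
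 We define \emph{cells}, each with a number called its \emph{base}.
 The only cell of level $0$ is $I$, with base $0$.
 Let $J$ be a cell of level $k$, of length $l_k$ and with base $\beta$.
 Its \emph{core} is the concentric closed interval of length $n_kl_{k+1}$,
 and its two \emph{wings} are the closed intervals on either side of the core.
 Divide the core into $n_k$ equal cells of level $k+1$,
 whose bases from left to right are $\beta+iH_{k+1}$ for $0\le i<n_k$.

 On the left wing, let $g$ be $\beta$ plus a tent of height $H_k/3$
 supported on the first quarter of $J$.
 On the right wing, let $g$ be $\beta+H_k$ minus a tent of height $H_k/3$
 supported on the last quarter.
 These prescriptions agree at common endpoints and, since $H_k\to0$,
 determine a function $g\in C(I)$ with $\beta\le g\le\beta+H_k$ on each such $J$.

 Given $f$ and $\alpha_\pm$, we choose cells $J_0\supset J_1\supset\cdots$,
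 where $J_k$ has level $k$, base $\beta_k$, and centre $c_k$.
 Only large $k$ matter.
 Put $s_k=(\beta_{k+1}-\beta_k)/H_k$.
 Note that the oscillations of $f$ and of the identity are
 $o(H_k)$ on $J_k$ and $o(H_{k+1})$ on its core.
 \begin{itemize}
  \item Let $k$ be even. Arrange that $s_k=1/2+o(1)$ if $\alpha_-=\infty$,
   and that $s_k=1/6+o(1)$ if $\alpha_-=-\infty$.
   If $\alpha_-$ is finite, let $T_k$ be the maximum of
   $F(t)-\alpha_-(t-c_k)-f(c_k)$ on the left wing of $J_k$.
   Then $T_k=\beta_k+H_k/3+o(H_k)$, so we can arrange that
   $H_{k+1}\le\beta_{k+1}-T_k<2H_{k+1}$, which gives $s_k=1/3+o(1)$.
  \item Let $k$ be odd. Arrange that $s_k=1/2+o(1)$ if $\alpha_+=\infty$,
   and that $s_k=5/6+o(1)$ if $\alpha_+=-\infty$.
   If $\alpha_+$ is finite, let $T_k$ be the minimum of
   $F(t)-\alpha_+(t-c_k)-f(c_k)$ on the right wing, and arrange that
   $2H_{k+1}\le T_k-\beta_{k+1}<3H_{k+1}$, which gives $s_k=2/3+o(1)$.
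 \end{itemize}
 Let $x$ be the common point of the cells. It is interior to each of them,
 and $g(x)=\beta_k+(s_k+o(1))H_k$.
 We examine $Q(t)=(F(t)-F(x))/(t-x)$ on $J_k\setminus J_{k+1}$ as $k\to\infty$.

 If $t$ lies in the core of $J_k$ but not in $J_{k+1}$, then $g(t)-g(x)$
 has the sign of $t-x$ and has absolute value at least $H_{k+1}/7$.
 Thus $Q(t)\to\infty$ uniformly for these $t$.
 They occur on both sides of $x$, so $D^-F(x)=D^+F(x)=\infty$.

 Now consider the left wing of $J_k$.
 If $k$ is odd or $\alpha_-=\infty$, then $g(x)-g(t)\ge H_k/7$ there,
 and again $Q(t)\to\infty$ uniformly.
 If $k$ is even and $\alpha_-=-\infty$,
 then $g(t)-g(x)\ge H_k/7$ at the top of the tent, where $Q(t)\to-\infty$.
 If $k$ is even and $\alpha_-$ is finite, then
 \[
  F(x)-\alpha_-(x-c_k)-f(c_k)=g(x)+o(H_{k+1})\in(T_k,T_k+4H_{k+1}),
 \]
 so $Q>\alpha_-$ on the whole wing.
 The maximum $T_k$ is attained at a point $t$ in the first quarter of $J_k$.
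 There $x-t\ge l_k/8$, and hence $Q(t)\le\alpha_-+32H_{k+1}/l_k\to\alpha_-$.
 In all cases $D_-F(x)=\alpha_-$.
 The same argument on the right wings, with the roles of even and odd $k$ exchanged,
 gives $D_+F(x)=\alpha_+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Dini}}
For a prevalent $f$, both $f$ and $-f$ have the properties in
Lemma~\ref{lem:Hunt} and Proposition~\ref{prop:cusp}.
Suppose that (1) and (2) fail for such an $f$ at $x$.
If $D^+f(x)<\infty$, then $D_+f(x)=-\infty$ by Lemma~\ref{lem:Hunt},
and so $D_-f(x)>-\infty$.
Proposition~\ref{prop:cusp} now gives $D^+f(x)=-\infty$ and $D_-f(x)=\infty$,
which means that $f$ has a cusp at $x$.
If $D^-f(x)<\infty$, we find in the same way that $D_+f(x)>-\infty$,
and apply Proposition~\ref{prop:cusp} to $-f$.

For the converse we use Lemma~\ref{lem:nonshy}.
Proposition~\ref{prop:prescribed} deals with the quadruples of form (1),
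and a change of sign deals with those of form (2).
Finally, if $\K$ is compact and
$g(t)=\omega_\K(\lvert t-1/2\rvert)+\lvert t-1/2\rvert^{1/2}$,
then all functions in $\K+g$ have a cusp of one kind at $1/2$,
and all functions in $\K-g$ have a cusp of the other kind there.\qed

\end{document}
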